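# Relevant Nonlinearities in a Reaction-Diffusion System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time asymptotics of the system $u_t=\Delta u+u^mv^k$, $v_t=D\Delta v-u^mv^k$ on $\mathbb R^n$ when $m+k<1+2/n$, that is, when the reaction is relevant in the sense of the Renormalization Group. The size of the data, the dimension and the ratio $D$ are arbitrary. For $k>1$, $v$ converges at a power rate to a non-Gaussian fixed point. For $k=1$, $v$ decays like $e^{-c(\log t)^2}$ and concentrates on a shell at distance of order $\sqrt{t\log t}$. We find its decay law up to a constant factor, and its profile, which is given by a Bessel function.

## 1. Introduction.

In a system of diffusing and reacting substances, different components may obey different scaling laws. A basic example is

$$u_t=\Delta u+u^mv^k,\qquad v_t=D\Delta v-u^mv^k,\tag{1.1}$$

where $u,v\ge0$, $x\in\mathbb R^n$, $D>0$, $m\ge0$ and $k\ge1$. The reactant $v$ is converted into $u$ by a reaction of order $p=m+k>1$. For decaying data, the Renormalization Group (RG) classifies the reaction as irrelevant, marginal or relevant according to whether $p$ is above, at or below $1+2/n$. Two special cases with $n=1$ occur in the review of Bricmont and Kupiainen [1]:

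1. For $m=0$, $v$ solves the heat equation with absorption. Theorem 2 of [1], taken from [2], treats the relevant range $1<p<3$. It shows that the non-Gaussian self-similar solutions attract small or positive perturbations at a power rate.
2. For $k=1$, (1.1) is the model of Section 2.6 of [1]. Only $p\ge3$ is considered there. At $p=3$, $v$ decays with an anomalous exponent that depends on the data.

The scalar equation is well understood; see [3, 4, 5] for its self-similar solutions and for global convergence. For the coupled system, Berlyand and Xin [6] obtained self-similar bounds for small data when $(n,m,k)=(1,2,1)$. Bricmont, Kupiainen and Xin [7] then found the exact asymptotics for large data, and Qi [8] weakened the decay assumptions. Li and Qi [9] treated $n=1$, $m+k=3$, and Qi [10] treated $n=2$, $m=k=1$. All these results on the system concern marginal reactions. We know of no earlier determination of the asymptotics for a relevant reaction with $m>0$.

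Here we treat the whole relevant range

$$1<m+k<1+2/n.\tag{1.2}$$

For $k>1$, we extend the stability theorem of [1, 2] to the coupled system, in all dimensions and for nonnegative data of any size. For $k=1$, the anomalous power law gives way to a different behaviour. For instance, for quadratic autocatalysis on the line ($n=m=k=1$),

$$\log\int v\,dx=-\frac{(\log t)^2}{16D}-\frac{3\zeta_1}{16}\Big(\frac2D\Big)^{1/3}(\log t)^{4/3}+O(\log t\,\log\log t),$$

where $-\zeta_1=-2.338\ldots$ is the first zero of the Airy function.

The idea that $u$ becomes Gaussian and then acts on $v$ as a potential comes from [6, 7], and the reduction to a harmonic oscillator is used in [1]. When $k=1$, this potential grows into a moving wall. Adiabatic approximations for diffusion near moving walls are discussed in [11]. Rigorous Airy corrections for slowly varying operators appear in [12, 13]. The transformation that brings the wall to rest is the parabolic form of the one in [14].

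In Section 2 we introduce the scaling and show that $u$ is asymptotically Gaussian. Section 3 deals with $k>1$ and Section 4 with $k=1$. Some open problems are listed in Section 5.

## 2. The Renormalization Group.

### 2.1 Scaling.

We assume (1.2) throughout, and set

$$\kappa=1-\frac{mn}2>0,\qquad \mu=mD,\qquad \beta=\frac{\kappa}{k-1}\quad(k>1).$$

Note that (1.2) gives $\beta>n/2$. The functions $L^nu(Lx,L^2t)$ and $L^{2b}v(Lx,L^2t)$ solve (1.1) with the two reaction terms multiplied respectively by

$$L^{n+2\kappa-2bk}\qquad\text{and}\qquad L^{2\kappa-2b(k-1)}.$$

If $k>1$, the choice $b=\beta$ keeps the second coupling fixed and sends the first to zero. If $k=1$, the second coupling diverges for every $b$. This is why the two cases differ.

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. The data $u_0,v_0$ are continuous, nonnegative, and neither vanishes identically. If $k>1$, we assume $u_0\le C\langle x\rangle^{-n-\nu}$ for some $\nu>0$, and $v_0\le C\langle x\rangle^{-2\beta}$. If $k=1$, we assume that both decay faster than any power. Constants $C,c>0$ may depend on the parameters and on the solution, but not on $x$ or $t$.

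By a solution we mean a nonnegative solution of the integral form of (1.1) that is bounded on bounded time intervals. It is positive and smooth for $t>0$, and it conserves the mass

$$A=\int(u+v)\,dx.$$

Local existence is standard. For $0<m<1$ one approximates $u^m$ by Lipschitz functions, and our results hold for every solution. Since $v\le\sup v_0$, solutions are global if $m\le1$. If $m>1$, then $n=1$ and $m<2$, and Hölder's inequality gives

$$\|e^{s\Delta}u^m\|_\infty\le Cs^{-(m-1)/2}A^{m-1}\|u\|_\infty.\tag{2.1}$$

Global existence then follows from Gronwall's lemma.

Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and put

$$\xi=\frac{x}{\sqrt{Dt}},\qquad \tau=\log t,\qquad a=(4\pi)^{-mn/2}A^m.$$

In these variables $V=t^bv$ solves

$$V_\tau=\mathcal L_bV-gV^k,\qquad \mathcal L_b=\Delta+\tfrac12\xi\cdot\nabla+b,\qquad g=t^{1-b(k-1)}u^m.\tag{2.2}$$

The weights $w_q=\langle\xi\rangle^{-q}$ satisfy

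$$\mathcal L_bw_q=(b-q/2)w_q+O(w_{q+2}).\tag{2.3}$$

### 2.2 The Gaussian fixed point for $u$.

**Lemma 1.** *Let $b=\beta$ if $k>1$, and let $b>n/2+1$ be arbitrary if $k=1$. Then*
$$v\le C(1+t+|x|^2)^{-b},\qquad u\le C(1+t)^{-n/2}.$$

**Proof.** By (2.3), $\mathcal L_b(w_{2b}+w_{2b+1})\le0$ outside some ball. Since $u\ge e^{t\Delta}u_0$, we have $u\ge ct^{-n/2}$ on that ball for $t\ge1$. There, $g\ge c$ if $k>1$, and $g\ge ce^{\kappa\tau}$ if $k=1$.

Hence $K(w_{2b}+w_{2b+1})$ is a supersolution of (2.2) for $\tau\ge\tau_0$ and all large $K$, with $\tau_0$ independent of $K$. For bounded times, $v\le e^{tD\Delta}v_0\le C\langle x\rangle^{-2b}$. The comparison principle gives the bound on $v$.

Let $\bar u(t)=\sup_{s\le t}(1+s)^{n/2}\|u(s)\|_\infty$. Duhamel's formula on $[t/2,t]$, together with (2.1) if $m>1$, gives for $t\ge2$

$$t^{n/2}\|u(t)\|_\infty\le CA+Ct^{n/2+\kappa-bk}\,\bar u(t)^{\min(m,1)}.$$

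The power of $t$ is negative, so $\bar u$ is bounded. $\square$

**Lemma 2.** *There is $\delta>0$ such that, for $t\ge1$,*
$$\|u(t)-AG_t\|_\infty\le Ct^{-n/2-\delta}.\tag{2.4}$$
*If $k=1$, the functions $W=tu^m$ and $Q=t(AG_t)^m=ae^{\kappa\tau-\mu|\xi|^2/4}$ satisfy*
$$|W-Q|\le Ce^{-\tau/5}(Q+1).\tag{2.5}$$

**Proof.** Write $u(x,t)=\int_{s<t}G_{t-s}(x-y)\,d\pi(y,s)$, where
$$d\pi=u_0\,dy\,\delta_0(ds)+u^mv^k\,dy\,ds.$$
Since $\int v\,dx\to0$, the total mass of $\pi$ is $A$. By Lemma 1, $\int(|y|+\sqrt s)^{2\delta}d\pi<\infty$ for small $\delta$. For $s\le t/2$,

$$|G_{t-s}(x-y)-G_t(x)|\le Ct^{-n/2-\delta}(|y|+\sqrt s)^{2\delta}.$$

The times $s>t/2$ contribute $O(t^{\kappa-bk})$ to $u$, and $O(t^{n/2+\kappa-bk})$ to the mass of $\pi$. This proves (2.4).

Now let $k=1$. The part of $\pi$ where $s>t^{1/4}$ or $|y|>t^{1/4}$ contributes $O(t^{-l})$ to $u$ and to the mass, for every $l$. On the remaining part,
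$$G_{t-s}(x-y)=G_t(x)\big(1+O(t^{-1/5})\big)\qquad\text{if }|x|\le\sqrt t\log t.$$
For larger $|x|$, both kernels are $O(t^{-l})$. Thus $u=AG_t(1+O(t^{-1/5}))+O(t^{-l})$ uniformly in $x$.

Choose $l$ with $m(l-1)\ge2$. Where $G_t\ge t^{1-l}$, we get $W=Q(1+O(t^{-1/5}))$. Elsewhere $W$ and $Q$ are both $O(t^{-1})$. $\square$

## 3. Non-Gaussian fixed points: $k>1$.

Take $b=\beta$ and write $\mathcal L=\mathcal L_\beta$. By (2.4), the coefficient $g=(t^{n/2}u)^m$ in (2.2) satisfies, for some $\delta>0$,

$$|g-g_*|\le Ce^{-\delta\tau},\qquad g_*(\xi)=ae^{-\mu|\xi|^2/4}.\tag{3.1}$$

The fixed point equation is therefore

$$\mathcal Lf=g_*f^k.\tag{3.2}$$

**Theorem 1.** *Let $k>1$. Suppose that, for some $\nu>0$ and some nonnegative $Y\in C^2(S^{n-1})$, possibly zero,*
$$v_0(x)=|x|^{-2\beta}\big(Y(x/|x|)+O(|x|^{-\nu})\big)\qquad\text{as }|x|\to\infty.$$
*Fix $q$ with $2\beta<q<\min(2\beta+\nu,\,2\beta+2,\,2\beta k)$. Then (3.2) has exactly one positive solution such that*
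$$f(\xi)=D^{-\beta}Y(\xi/|\xi|)\,|\xi|^{-2\beta}+O(|\xi|^{-q})\qquad\text{as }|\xi|\to\infty.$$
*There is $\delta>0$ such that, for all $t\ge1$,*
$$\sup_\xi\,\langle\xi\rangle^q\,\big|t^\beta v(\sqrt{Dt}\,\xi,t)-f(\xi)\big|\le Ct^{-\delta}.$$

**Remark 1.** For $m=0$, $n=D=1$ and constant $Y$, the profiles $f$ are the $f_\gamma$ of [1]. We recover Theorem 2 of [1] for nonnegative data, with no smallness or sign condition on the perturbation. Global convergence for $m=0$ is classical [4, 5]; the new case is $m>0$.

**Remark 2.** For $m>0$ the absorption in (3.2) vanishes at infinity, and $f$ depends on the total mass $A$. The exponent $\beta$ does not depend on the data.

**Proof.** By (2.3), there are $\varepsilon_0,C_0,\rho>0$ such that

$$\mathcal Lw_q\le-\varepsilon_0w_q+C_0\mathbf 1_{|\xi|\le\rho}.\tag{3.3}$$

The operator $\mathcal L$ is conjugate to a harmonic oscillator and has top eigenvalue $\beta-n/2>0$. So its principal Dirichlet eigenvalue is positive on a large ball, which we take of radius greater than $\rho$. Let $e_1\ge0$ be the eigenfunction, extended by zero. For small $\varepsilon$, the function $\varepsilon e_1$ is a subsolution of both (2.2) and (3.2), since $g$ and $g_*$ are bounded.

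*Existence.* Let $T\ge0$ be a $C^2$ function equal to $D^{-\beta}Y|\xi|^{-2\beta}$ for $|\xi|\ge1$. Both $\mathcal LT$ and $g_*T^k$ are $O(w_q)$.

For large $K$, (3.3) and $k>1$ show that $T+Kw_q$ is a supersolution of (3.2). The function $T-Kw_q$ is negative for $|\xi|\le\rho$, and is a subsolution where it is positive. Monotone iteration on increasing balls gives a solution with
$$\max(T-Kw_q,\varepsilon e_1)\le f\le T+Kw_q.$$
It is positive by the strong maximum principle. The same method, applied to $\varepsilon e_1$ and the supersolution $\min(f,Kw_q)$, gives a solution $f_0$ with
$$0<f_0\le\min(f,Kw_q).$$

*Convergence.* We have $V\ge\varepsilon e_1$ for all $\tau\ge0$ if $\varepsilon$ is small. The difference $w=V-f$ solves

$$w_\tau=(\mathcal L-\mathcal V)w-(g-g_*)V^k,\qquad \mathcal V=g_*\frac{V^k-f^k}{V-f}.$$

The potential $\mathcal V$ satisfies

$$\mathcal V-g_*f^{k-1}=g_*V\,\frac{V^{k-1}-f^{k-1}}{V-f}\ge c\,\mathbf 1_{|\xi|\le\rho},$$

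because $V$ and $f$ stay in a compact subset of $(0,\infty)$ for $|\xi|\le\rho$. As $f_0\le f$, it follows that $(\mathcal L-\mathcal V)f_0\le-cf_0\mathbf 1_{|\xi|\le\rho}$.

Put $\Psi=w_q+K'f_0$, which is comparable to $w_q$. For large $K'$, (3.3) gives

$$(\mathcal L-\mathcal V)\Psi\le-\varepsilon_0w_q\le-\varepsilon_1\Psi$$

with $\varepsilon_1>0$. By Lemma 1 and (3.1), the source term is $O(e^{-\delta\tau}w_q)$.

At $t=1$, $e^{D\Delta}v_0$ equals $Y|x|^{-2\beta}+O(|x|^{-q})$ at infinity, and the Duhamel term is $O(\langle x\rangle^{-2\beta k})$. So $|w(\cdot,0)|\le C\Psi$. The maximum principle gives $|w|\le Ce^{-\delta'\tau}\Psi$ for any $0<\delta'<\min(\delta,\varepsilon_1)$.

*Uniqueness.* Apply the same argument with $g=g_*$, taking for $V$ a second positive solution of (3.2) with the same tail. $\square$

## 4. Log-normal decay: $k=1$.

### 4.1 Statement of the result.

Now $0<m<2/n$. Put $v=t^{-n/2}\Omega_0\psi$, with $\Omega_0=e^{-|\xi|^2/8}$. Then

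$$\psi_\tau=-(H_0+W)\psi,\qquad H_0=-\Delta+\frac{|\xi|^2}{16}-\frac n4,\qquad H_0\Omega_0=0.\tag{4.1}$$

In view of (2.5), we introduce

$$H(\tau)=H_0+Q=H_0+ae^{\kappa\tau-\mu|\xi|^2/4}.$$

Let $E(\tau)$ be its lowest eigenvalue on $L^2(\mathbb R^n)$, and $\Omega(\tau)$ the positive normalized eigenfunction. This eigenfunction is radial, rapidly decreasing and smooth in $\tau$.

In the marginal case $\kappa=0$, $E$ is constant and gives the anomalous exponent of [6, 7]. For $\kappa>0$, the potential $Q$ expels $\psi$ from a growing ball. To locate the edge of this ball, define $\lambda(\tau)$ and $z$ by

$$\lambda e^{\lambda/\mu}=ae^{\kappa\tau},\qquad z=\frac{\mu|\xi|^2}4-\frac\lambda\mu,\qquad\text{so that}\qquad Q=\lambda e^{-z}.$$

Then

$$\frac\lambda\mu=\kappa\tau-\log\tau+\log\frac a{\kappa\mu}+O\Big(\frac{\log\tau}\tau\Big).\tag{4.2}$$

In the original variables,
$$z=\frac{m|x|^2}{4t}-\kappa\log t+\log\log t+\log\frac{\kappa\mu}a+o(1).$$

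Let $K_0$ be the modified Bessel function and $\gamma_E$ Euler's constant. Define

$$\Phi(z)=e^{-z/2\mu}K_0(2e^{-z/2}),\qquad M(t)=\tau^{\frac n4-1+\frac{2-\kappa}{4\mu}}\;t^{-\frac\kappa{2\mu}}\exp\Big(-\int_0^\tau E(s)\,ds\Big).$$

**Theorem 2.** *Let $k=1$ and $0<m<2/n$. Suppose that $u_0$ decays faster than any power, and that*
$$v_0(x)\le C\exp\big(-c_0(\log\langle x\rangle)^2\big)\qquad\text{for some }c_0>\frac{\kappa}{2\mu}.\tag{4.3}$$
*Then there is $B>0$ such that*
$$\lim_{t\to\infty}\int\Big|\frac{v(x,t)}{M(t)}-B\,t^{-n/2}\tau^{1-n/2}\,\Phi(z)\Big|\,dx=0.\tag{4.4}$$
*For $n\ge2$, $B$ is a constant. For $n=1$, it takes two positive values $B_\pm$ on the half-lines $\pm x>0$. In particular, $M(t)^{-1}\int v\,dx$ has a finite positive limit. Moreover,*
$$\log M(t)=-\frac{\kappa}{8\mu}\tau^2-\frac{3\zeta_1}{16}\Big(\frac{4\kappa}\mu\Big)^{1/3}\tau^{4/3}+\frac{\tau\log\tau}{4\mu}-\alpha\tau+O(\tau^{2/3}),\tag{4.5}$$
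*where*
$$\alpha=\frac1{4\mu}\Big(1+2\kappa+2\gamma_E+\log\frac a{\kappa\mu}\Big)-\frac n4.$$

**Remark 1.** The data enter only through $A$ and $B$. The first three terms of (4.5) do not depend on the data. An anomalous exponent survives in the fourth, since $\alpha$ contains $(\log A)/4D$.

**Remark 2.** The reactant is concentrated on a shell of radius $(4\kappa m^{-1}t\log t)^{1/2}$ and width of order $(t/\log t)^{1/2}$. For $n\ge2$ it becomes isotropic.

**Remark 3.** The threshold $\kappa/2\mu$ in (4.3) cannot be lowered. We show this at the end of Section 4.5.

The proof has three parts. We first describe $\Omega$ on the Airy scale $z\sim\tau^{1/3}$, where its $L^2$ norm is carried. Next we give estimates on the scale $z\sim1$, where the mass of $v$ is carried. Finally we show that $\psi$ follows $\Omega$.

From now on $\tau$ is large, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(d\xi)$.

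### 4.2 The ground state.

Put $N=(4\mu\lambda)^{1/3}$, which is of order $\tau^{1/3}$, and $y=1+\mu z/\lambda$. Let $d\omega$ be the uniform probability on $S^{n-1}$. Then

$$d\xi=J\,y^{n/2-1}dz\,d\omega,\qquad J=c_{n,\mu}\lambda^{n/2-1},$$

and on radial functions $\Delta=\lambda y\,\partial_z^2+\frac{\mu n}2\partial_z$. In the integrals of explicit functions below, the region $y<1/2$ is negligible. Elsewhere $y^{n/2-1}$ is bounded by a polynomial in $|z|/N$, and it tends to $1$ at fixed $z/N$.

Write

$$H=\frac\lambda{4\mu^2}-\frac n4+H_*,\qquad H_*=-\Delta+\frac z{4\mu}+Q.$$

Let $E_*$ be the lowest eigenvalue of $H_*$. We use the two forms

$$\mathcal E_*(f)=\langle f,H_*f\rangle,\qquad \mathcal E(f)=\langle f,(H-E)f\rangle=\mathcal E_*(f)-E_*\|f\|^2=\int|\nabla(f/\Omega)|^2\Omega^2.$$

Since $Q\ge\lambda|z|$ for $z<0$,

$$\mathcal E_*(f)\ge c\int\big(|\nabla f|^2+(|z|+Q)f^2\big)\,d\xi.\tag{4.6}$$

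Our approximate ground state is

$$\phi=F(h(z)/N),\qquad F(s)=\mathrm{Ai}(s-\zeta_1),\qquad h(z)=2K_0(2e^{-z/2}),$$

and we write $\hat\phi=\phi/\|\phi\|$. The function $h$ is positive and solves $h''=e^{-z}h$. As $z\to+\infty$,
$$h=z-2\gamma_E+O(ze^{-z}),\qquad h'=1+O(ze^{-z}).$$
As $z\to-\infty$, $h$ and $h'$ decay faster than any exponential. Hence

$$0<\phi\le C\min(h/N,\,e^{-|z|/N}),\qquad \|\phi\|^2=(1+o(1))\,JN\int_0^\infty F^2\,ds.\tag{4.7}$$

Let $\Pi$ be the orthogonal projection on $\Omega$ if $n\ge2$, and on the span of $\Omega\mathbf 1_{\xi>0}$ and $\Omega\mathbf 1_{\xi<0}$ if $n=1$.

**Lemma 3.**

(a) $E_*=(\zeta_1N+2\gamma_E)/4\mu+O(N^{-1})$.

(b) *If $f$ is radial and orthogonal to $\Omega$, then* $N\|f\|^2+\mathcal E_*(f)\le C\mathcal E(f)$.

(c) $\mathcal E_*(\Omega-\hat\phi)\le C/N$.

(d) *For all $f$ in the form domain,* $\|(1-\Pi)f\|^2\le C\tau\,\mathcal E(f)$.

**Proof.** We begin with the second radial eigenvalue $E_{*2}$ of $H_*$. For radial $f$, in the variable $s=z/N$,

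$$\frac{4\mu}N\mathcal E_*(f)=JN\int\big(yf_s^2+(s+N^2e^{-Ns})f^2\big)y^{n/2-1}ds.$$

Consider normalized functions for which this quantity stays bounded along a sequence $\tau\to\infty$. The functions $(JN)^{1/2}f$ are bounded in $H^1_{\rm loc}(ds)$. They are tight, because the potential is at least $|s|$. A subsequence therefore converges locally uniformly, without loss of norm, to a function vanishing for $s\le0$.

By lower semicontinuity, the form $\int_0^\infty(f_s^2+sf^2)\,ds$ of the limit is at most the lower limit of the forms. The Dirichlet eigenvalues of this Airy form are $\zeta_1<\zeta_2<\cdots$, where $\mathrm{Ai}(-\zeta_i)=0$. Applying this to the span of the first two radial eigenfunctions, the min-max principle gives

$$\liminf_{\tau\to\infty}4\mu E_{*2}/N\ge\zeta_2.\tag{4.8}$$

Next put $E_0=(\zeta_1N+2\gamma_E)/4\mu$. We use $F''=(s-\zeta_1)F$ and evaluate $F,F'$ at $s=h/N$. A direct computation gives

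$$\begin{aligned}(H_*-E_0)\phi={}&\lambda e^{-z}(F-sF')+\lambda\Big[\frac{\zeta_1(h'^2-1)}{N^2}+\frac{z-2\gamma_E-hh'^2}{N^3}\Big]F\\&-\mu z\phi''-\frac{\mu n}2\phi'.\end{aligned}$$

For $s\ge0$ we have $|F|\le Cs$ and $|F-sF'|\le Cs^3$. Since $\lambda=N^3/4\mu$, the first line is $O(e^{-|z|/2})$. The second line is $O(N^{-1}e^{-|z|/N})$, because $F$ and $F'$ decay faster than any exponential. With (4.7), this yields

$$\|(H_*-E_0)\hat\phi\|^2\le C/N,\qquad |\mathcal E_*(\hat\phi)-E_0|\le C/N.$$

On radial functions $(H_*-E_*)(H_*-E_{*2})\ge0$. This gives Temple's inequality

$$0\le\mathcal E_*(\hat\phi)-E_*\le\frac{\|(H_*-E_0)\hat\phi\|^2}{E_{*2}-\mathcal E_*(\hat\phi)}.$$

By (4.8), the right side is $O(N^{-2})$. This proves (a), and (b) follows from (a) and (4.8).

We have also shown that $\mathcal E(\hat\phi)\le C/N$. Apply (b) to the component of $\hat\phi$ orthogonal to $\Omega$. Since $\langle\hat\phi,\Omega\rangle>0$, we obtain (c).

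For $n=1$, (d) follows by applying (b) to the even extensions of $f$ from the two half-lines.

For $n\ge2$, radial functions are covered by (b), so we may assume that $f$ has zero spherical means. The formula $\mathcal E(f)=\int|\nabla(f/\Omega)|^2\Omega^2$ and the Poincaré inequality on the sphere give $\mathcal E(f)\ge(n-1)\int f^2|\xi|^{-2}$. Hence $\int_{z\le\lambda}f^2\le C\tau\mathcal E(f)$. By (4.6),
$$\int_{z>\lambda}f^2\le C\lambda^{-1}\big(\mathcal E(f)+N\|f\|^2\big).$$
Since $N/\lambda\to0$, (d) follows. $\square$

By (a) and (4.2),

$$E=\frac1{4\mu}\Big(\kappa\tau+\zeta_1(4\kappa\mu^2\tau)^{1/3}-\log\tau+\log\frac a{\kappa\mu}+2\gamma_E\Big)-\frac n4+O(\tau^{-1/3}).\tag{4.9}$$

Integrating (4.9) proves (4.5).

A bounded change of $\tau$ shifts $z$ by a bounded amount, whereas $\phi$ varies on the scale $N$. So (c) also gives

$$\sup_{|\tau'-\tau|\le3}\|\Omega(\tau')-\Omega(\tau)\|\to0.\tag{4.10}$$

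### 4.3 Estimates near the wall.

The mass of $v$ is $D^{n/2}\langle\Omega_0,\psi\rangle$, and $\Omega_0=e^{-\lambda/2\mu^2}e^{-z/2\mu}$. Define

$$I(\tau)=\langle\Omega_0,\hat\phi\rangle,\qquad \Phi_\tau(\xi)=\frac{\Phi(z)}{J\int_{\mathbb R}\Phi},\qquad U_\delta=e^{-\delta(H(\tau)-E(\tau))}.$$

At fixed $z$, $N\phi\to F'(0)h$. By (4.7) and dominated convergence, $\|\Omega_0\hat\phi/I-\Phi_\tau\|_1\to0$, and

$$I\sim c\,e^{-\lambda/2\mu^2}(J/\lambda)^{1/2}\sim c'\,\tau^{\frac n4-1+\frac1{2\mu}}e^{-\kappa\tau/2\mu}.\tag{4.11}$$

**Lemma 4.** *Fix $\ell>0$ and $0<\delta\le1$. For large $\tau$:*

(a) $\int_{z>-\ell}\Omega_0|f|\,d\xi\le C_\ell\, I\,\mathcal E_*(f)^{1/2}$.

(b) $\int_{z\le-\ell}\Omega_0\Omega\,d\xi\le Ce^{-\ell}I$, *and* $\|\Omega_0\Omega/I-\Phi_\tau\|_1\to0$ *as* $\tau\to\infty$.

(c) $\|\Omega_0U_\delta f\|_1\le C_\delta\, I\,\|f\|$.

**Proof.** By (4.6),

$$\mathcal E_*(f)\ge c\lambda J\int d\omega\Big(\int_{-\ell}^\infty f_z^2\,dz+\int_0^1f^2\,dz\Big).$$

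Thus, for $z>-\ell$,
$$\int|f(z,\omega)|\,d\omega\le C(1+|z|)^{1/2}(\lambda J)^{-1/2}\mathcal E_*(f)^{1/2}.$$
Integrating against $\Omega_0$ and using (4.11) gives (a).

Since $H\Omega_0=Q\Omega_0=\lambda e^{-z}\Omega_0$, we have the pointwise bound

$$\Omega_0\mathbf 1_{z\le-\ell}\le e^{-\ell}\lambda^{-1}H\Omega_0.\tag{4.12}$$

Pairing with $\Omega$ and using $E\le C\lambda$ gives $\int_{z\le-\ell}\Omega_0\Omega\le Ce^{-\ell}\langle\Omega_0,\Omega\rangle$. By (a) and Lemma 3(c), $\int_{z>-\ell}\Omega_0|\Omega-\hat\phi|=o(I)$. Taking $\ell$ large shows first that $\langle\Omega_0,\Omega\rangle\le CI$, and then gives both claims of (b).

The operator $U_\delta$ is self-adjoint and preserves positivity, so $\|\Omega_0U_\delta f\|_1\le\langle U_\delta\Omega_0,|f|\rangle$. It remains to bound $S=\|U_\delta\Omega_0\|$. By (4.12),

$$S\le\|U_\delta(\Omega_0\mathbf 1_{z>-\ell})\|+e^{-\ell}\lambda^{-1}\|HU_\delta\Omega_0\|.$$

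To estimate the first term, pair it with a normalized radial function $c_1\Omega+w$, where $w\perp\Omega$. The first component contributes $O(I)$. By Lemma 3(b), $\mathcal E_*(U_\delta w)\le C\mathcal E(U_\delta w)\le C/\delta$. So (a) bounds the contribution of $w$ by $C_{\ell,\delta}I$.

For the second term, split the spectrum of $H-E$ at $K\tau$. Since $I\ge e^{-C\tau}$, we can choose $K=K(\delta)$ so that
$$\|HU_\delta\Omega_0\|\le(E+K\tau)S+I.$$
Now choose $\ell$ with $e^{-\ell}(E+K\tau)/\lambda\le1/2$. Then $S\le C_\delta I$. $\square$

### 4.4 The adiabatic limit.

The motion of the wall changes the decay by a power of $\tau$. To extract this power, put

$$\eta=\frac{\lambda'}\lambda=\frac{\kappa\mu}{\lambda+\mu},\qquad Z(\tau)=\tau^{-\kappa/4\mu}\exp\Big(-\int_0^\tau E\Big),\qquad \psi=Z\,e^{-\eta|\xi|^2/8}\chi.$$

By (4.11), $ZI/M$ has a finite positive limit.

Call a solution of (4.1) on $[\sigma,\infty)$ *admissible* if $\psi(\sigma)$ is continuous, nonnegative and nonzero, and $\Omega_0\psi(\sigma)=O(e^{-|\xi|^2/5})$. This bound persists, by comparison with the heat equation. So $\chi$ has Gaussian decay, which justifies the integrations by parts below.

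**Lemma 5.** *There are $\sigma_0$ and $C$ such that every admissible solution with $\sigma\ge\sigma_0$ satisfies*
$$\|\chi(\tau)\|\le C\|\chi(\sigma)\|,\qquad \lim_{\tau\to\infty}\|\psi/Z-B\Omega\|=0,$$
*with $0<B\le C\|\chi(\sigma)\|$. Here $B$ is a constant if $n\ge2$, and is constant on each half-line if $n=1$.*

**Proof.** *The energy estimate.* Let $X=\xi\cdot\nabla+n/2$, which is antisymmetric. Substitution in (4.1) gives

$$\chi_\tau=-(H-E)\chi-\frac\eta2X\chi-P\chi,\qquad P=W-Q-\Big(\frac{\eta^2}{16}+\frac{\eta'}8\Big)|\xi|^2-\frac\kappa{4\mu\tau}.\tag{4.13}$$

By (4.2),
$$\frac{\eta^2}{16}+\frac{\eta'}8=-\frac1{16\tau^2}+O(\tau^{-3}\log\tau),\qquad |\xi|^2=\frac{4z}\mu+\frac{4\kappa\tau}\mu+O(\log\tau).$$
The terms of order $1/\tau$ in $P$ cancel. With (2.5) we get $|P|\le C\tau^{-2}(Q+|z|+\log\tau)$. By (4.6) and $E_*\ge cN$,

$$|\langle f_1,Pf_2\rangle|\le C\tau^{-2}\mathcal E_*(f_1)^{1/2}\mathcal E_*(f_2)^{1/2}.\tag{4.14}$$

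Since $\mathcal E_*(\chi)\le\mathcal E(\chi)+CN\|\chi\|^2$, it follows that

$$\frac d{d\tau}\|\chi\|^2\le-\mathcal E(\chi)+C\tau^{-5/3}\|\chi\|^2.$$

Hence $\|\chi(\tau)\|$ converges, and

$$\sup_{\tau\ge\sigma}\|\chi\|^2+\int_\sigma^\infty\mathcal E(\chi)\,d\tau\le C\|\chi(\sigma)\|^2.\tag{4.15}$$

*The motion of the ground state.* The function $\Xi=\Omega_\tau+\frac\eta2X\Omega$ is radial and orthogonal to $\Omega$. We claim that

$$|\langle\Xi,f\rangle|\le C\tau^{-5/6}\mathcal E(f)^{1/2}.\tag{4.16}$$

Apply $\partial_\tau+\frac\eta2X$ to $(H-E)\Omega=0$, and use $\kappa-\eta\lambda/\mu=\eta$. This gives

$$(H-E)\Xi=-\eta\Big(\Delta+\frac z{4\mu}+(1-z)Q\Big)\Omega+c(\tau)\Omega$$

for some scalar $c(\tau)$.

To control the term $zQ$, multiply the inequality $-\Delta\Omega+Q\Omega\le(E+n/4)\Omega$ by $Q\Omega$ and integrate:

$$\int Q^2\Omega^2\le\int\big((E+n/4)Q+\tfrac12\Delta Q\big)\Omega^2.$$

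Here $\Delta Q\le\lambda Q+\mu\lambda$ and $\int Q\Omega^2\le C\lambda$, so $\int Q^2\Omega^2\le C\lambda^2$. As $z^2Q\le C(\lambda+Q^2/\lambda)$, we obtain $\int z^2Q\Omega^2\le C\tau$.

It suffices to prove (4.16) for radial $f\perp\Omega$. Let $f_1=(H-E)^{-1}f$, with $f_1\perp\Omega$. Lemma 3(b) gives $\mathcal E_*(f_1)\le CN^{-2}\mathcal E(f)$. By (4.6) and the Cauchy–Schwarz inequality,

$$|\langle\Xi,f\rangle|=|\langle(H-E)\Xi,f_1\rangle|\le C\eta\,\tau^{1/2}\mathcal E_*(f_1)^{1/2}\le C\tau^{-5/6}\mathcal E(f)^{1/2}.$$

*Convergence of the amplitude.* If $n\ge2$, let $\theta=1$. If $n=1$, let $\theta$ be one of two smooth nonnegative functions $\theta_\pm$ such that
$$\theta_++\theta_-=1,\qquad \theta_-(\xi)=\theta_+(-\xi),\qquad \theta_+=1\text{ for }\xi\ge1.$$
On $|\xi|\le1$ we have $Q\ge ce^{\kappa\tau}$, so $\int_{|\xi|\le1}f^2\le Ce^{-\kappa\tau}\mathcal E_*(f)$. The formula $\mathcal E(f)=\int|\nabla(f/\Omega)|^2\Omega^2$ then gives

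$$\mathcal E(\theta\Omega)\le CNe^{-\kappa\tau},\qquad \mathcal E(\theta\chi)\le C\mathcal E(\chi)+CNe^{-\kappa\tau}\|\chi\|^2.\tag{4.17}$$

By (4.13), the amplitude $b_\theta=\langle\theta\Omega,\chi\rangle$ satisfies

$$b_\theta'=\langle\Xi,\theta\chi\rangle+\frac\eta2\langle(\xi\cdot\nabla\theta)\Omega,\chi\rangle-\langle(H-E)(\theta\Omega),\chi\rangle-\langle\theta\Omega,P\chi\rangle.$$

From (4.14), (4.16) and (4.17),
$$|b_\theta'|\le C\tau^{-5/6}\mathcal E(\chi)^{1/2}+C\tau^{-5/3}\|\chi\|.$$
By (4.15), $b_\theta$ converges, and

$$|b_\theta(\infty)-b_\theta(\sigma)|\le C\sigma^{-1/3}\|\chi(\sigma)\|.\tag{4.18}$$

Since $\int_{|\xi|\le1}\Omega^2\to0$, we conclude that $\|\Pi\chi-\tilde B\Omega\|\to0$. Here $\tilde B=b_1(\infty)$ for $n\ge2$, and $\tilde B_\pm=2b_{\theta_\pm}(\infty)$ for $n=1$.

Consequently $\|(1-\Pi)\chi\|^2=\|\chi\|^2-\|\Pi\chi\|^2$ converges. By Lemma 3(d) and (4.15), this quantity is integrable against $d\tau/\tau$. Its limit is therefore zero.

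The factor $e^{-\eta|\xi|^2/8}$ is at most $1$, and tends to $e^{-\kappa/2\mu}$ uniformly on $|z|\le\lambda^{1/2}$. By (4.6), the integral of $\Omega^2$ outside this set is $O(N\lambda^{-1/2})$, which tends to zero. This proves the convergence, with $B=e^{-\kappa/2\mu}\tilde B$.

*Positivity.* Take $\sigma_1>\sigma$ large, and a continuous, compactly supported $\chi_1\ge0$ with $\|\chi_1-\Omega(\sigma_1)\|\le1/10$. The solution of (4.13) starting from $\chi_1$ at time $\sigma_1$ has $b_\theta(\sigma_1)\ge2/5$. By (4.18), it has $b_\theta(\infty)>0$.

Our solution is continuous and strictly positive at time $\sigma_1$, so $\chi(\sigma_1)\ge c\chi_1$. The comparison principle gives $B>0$. $\square$

### 4.5 Proof of Theorem 2.

*Admissible solutions.* We must pass from the $L^2$ limit of Lemma 5 to a limit for $\Omega_0\psi$ in $L^1$. Fix $0<\delta\le1$. Since $Q(\tau+s)=e^{\kappa s}Q(\tau)$, (2.5) gives, for large $\tau$ and $\tau-\delta\le s\le\tau$,

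$$Q(\tau-2\delta)-o(1)\le W(s)\le Q(\tau+\delta)+o(1).$$

By comparison,

$$e^{-o(1)}e^{-\delta H(\tau+\delta)}\psi(\tau-\delta)\le\psi(\tau)\le e^{o(1)}e^{-\delta H(\tau-2\delta)}\psi(\tau-\delta).\tag{4.19}$$

Taking $\delta=1$ and using Lemmas 4(c) and 5, with (4.9) and (4.11), we first obtain

$$\|\Omega_0\psi(\tau)\|_1\le CM\,\|\chi(\sigma)\|\qquad(\tau\ge\sigma+1).\tag{4.20}$$

Now let $\tau'$ be $\tau+\delta$ or $\tau-2\delta$. In this paragraph $\Omega$, $U_\delta$ and $I$ are evaluated at $\tau'$. If $n=1$, replace $B$ by $B_+\theta_++B_-\theta_-$. This changes $B\Omega$ by $o(1)$ in $L^2$ and, by Lemma 4(b), changes $\Omega_0B\Omega$ by $o(I)$ in $L^1$. Lemma 5 and (4.10) give $\psi(\tau-\delta)/Z(\tau-\delta)=B\Omega+o(1)$ in $L^2$. By Lemma 4(c),

$$\Big\|\Omega_0U_\delta\Big(\frac{\psi(\tau-\delta)}{Z(\tau-\delta)}-B\Omega\Big)\Big\|_1=o(I).$$

The function $f=(U_\delta-1)B\Omega$ vanishes if $n\ge2$. If $n=1$, then $|f|\le C\Omega$, and the spectral theorem and (4.17) give $\mathcal E_*(f)\le CN\mathcal E(B\Omega)\to0$. So $\|\Omega_0f\|_1=o(I)$ by Lemma 4(a) and (b).

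Thus the two outer members of (4.19), multiplied by $\Omega_0$, are equal to

$$Z(\tau-\delta)\,e^{-\delta E(\tau')}I(\tau')\,\big(B\Phi_{\tau'}+o(1)\big)\qquad\text{in }L^1.$$

By (4.9) and (4.11), the prefactor is $Z(\tau)I(\tau)(1+O(\delta)+o(1))$. Also $\|\Phi_{\tau'}-\Phi_\tau\|_1\le C\delta+o(1)$. Letting $\tau\to\infty$ and then $\delta\to0$, we find

$$\Big\|\frac{\Omega_0\psi}{ZI}-B\Phi_\tau\Big\|_1\to0.$$

Since $J\sim c\tau^{n/2-1}$ and $ZI\sim cM$, this is (4.4), after multiplying $B$ by a fixed positive constant.

*General data.* Once $u$ is given, the equation for $v$ is linear. Choose an integer $j_0\ge\sigma_0$ and a continuous partition of unity to write $v_0=\sum_{j\ge j_0}v_0^j$, with $v_0^j\ge0$ and $v_0^{j_0}\not\equiv0$. We take $v_0^j$ supported in $|x|\le e^{j/2}$, and also in $|x|\ge e^{(j-1)/2}$ when $j>j_0$.

Let $v^j$ be the corresponding solutions of the linear equation. By (4.3), for some $c_1>\kappa/2\mu$,
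$$m_j:=\int v_0^j\,dx\le Ce^{-c_1j^2/4}.$$
At time $\tau=j$, comparison with the heat equation gives $\Omega_0\psi^j\le Cm_je^{-|\xi|^2/5}$. So each nonzero $\psi^j$ is admissible with $\sigma=j$. By (4.9),

$$\|\chi^j(j)\|\le\frac{Cm_j}{Z(j)}\le C\exp\Big(-\Big(\frac{c_1}4-\frac\kappa{8\mu}-o(1)\Big)j^2\Big),$$

which is summable in $j$.

The terms with $j\le\tau-1$ are dominated by means of (4.20). Those with $j>\tau-1$ have total mass at most $\sum_{j>\tau-1}m_j$, which is $o(M)$ by (4.5). Dominated convergence gives (4.4), with $B=\sum_jB^j$ finite and positive. $\square$

*Proof of Remark 3.* Take $v_0=\exp(-c_0(\log\langle x\rangle)^2)$ with $0<c_0<\kappa/2\mu$. Lemma 2 still applies. Given $\varepsilon>0$, it shows that $u^m(x,s)\le C(1+s)^{-6/5}$ for $s\le t$ and $|x|\ge t^{1/2+\varepsilon}$.

Consider Brownian paths started in $2t^{1/2+\varepsilon}\le|x|\le3t^{1/2+\varepsilon}$. With probability tending to one, they stay in $t^{1/2+\varepsilon}\le|x|\le4t^{1/2+\varepsilon}$ up to time $t$. The Feynman–Kac formula therefore gives

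$$\int v\,dx\ge c\exp\big(-c_0(\tfrac12+\varepsilon)^2\tau^2-C\tau\big).$$

For small $\varepsilon$, (4.5) shows that $M^{-1}\int v\,dx\to\infty$. $\square$

## 5. Open Problems.

Theorem 2 gives convergence in $L^1$, without a rate. For $n\ge2$, the angular gap in Lemma 3(d) is of order $1/\log t$. This suggests that isotropy is approached only as a power of $1/\log t$, and it would be interesting to find that power and to prove uniform convergence.

For data that decay faster than any power but violate (4.3), the initial tail competes with the shell. We have not described this crossover, nor the borderline $c_0=\kappa/2\mu$.

Finally, for $k<1$ the absorption rate $u^mv^{k-1}$ increases as $v$ decreases. The position of the wall then depends on $v$ itself, and the linear analysis of Section 4 no longer applies.
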